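# A short proof that quasi-isometric embeddings need not be limits of Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsouvalas proved that certain hyperbolic groups have quasi-isometric embeddings into $\mathrm{SL}_d(\mathbb R)$, for every $d\ge5$, that are not limits of Anosov representations, including strongly irreducible ones for $d=12$. We derive his theorem from the fact that non-real eigenvalues of a real matrix come in pairs. One formula covers all $d\ge 5$, only two group elements are examined, and nothing about Anosov representations is used beyond their definition by singular values. The proof also removes the genus restriction in the strongly irreducible case.

## 1. Introduction

For an invertible $d\times d$ matrix $M$, let $\sigma_1\ge\dots\ge\sigma_d$ be its singular values and $\ell_1\ge\dots\ge\ell_d$ the moduli of its eigenvalues. Put $\kappa(M)=\sigma_1/\sigma_d=\|M\|\,\|M^{-1}\|$.

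Let $\Gamma$ be a finitely generated group with word length $|\cdot|$. A representation $\rho$ of $\Gamma$ in $\mathrm{SL}_d$ is

- a *quasi-isometric embedding* if $\kappa(\rho(\gamma))\ge ce^{\varepsilon|\gamma|}$ for some $c,\varepsilon>0$ and all $\gamma$ (the matching upper bound is automatic);
- *$P_k$-Anosov* if $(\sigma_k/\sigma_{k+1})(\rho(\gamma))\ge ce^{\varepsilon|\gamma|}$ for some $c,\varepsilon>0$ and all $\gamma$;
- *Anosov* if it is $P_k$-Anosov for some $1\le k\le d/2$.

These are the definitions used in [T1]. For $g\ge1$, let $\Gamma_g$ be the hyperbolic group with generators $a_i,b_i,c_i,d_i$ $(1\le i\le 2g)$ and the three relators
$$\prod_{i=1}^{2g}[a_i,b_i],\qquad \prod_{i=1}^{2g}[c_i,d_i],\qquad \prod_{i=1}^{g}[a_i,b_i]\prod_{i=1}^{g}[c_i,d_i].$$

**Theorem 1.** *Let $g\ge1$.*

*(i) For every $d\ge5$ there is a quasi-isometric embedding $\Gamma_g\to\mathrm{SL}_d(\mathbb R)$ that is not a limit of Anosov representations.*

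*(ii) There is a strongly irreducible quasi-isometric embedding $\Gamma_g\to\mathrm{SL}_{12}(\mathbb R)$ that is not a limit of Anosov representations.*

This is Tsouvalas's theorem [T1, Theorem 1.1], where (ii) is proved for $g\ge4$. We prove it in a more general form.

**Theorem 2.** *Let $\Gamma$ be a finitely generated group with a quasi-isometric embedding $j:\Gamma\to\mathrm{SL}_2(\mathbb C)$ and a homomorphism $\varphi$ onto the free group $F_2$. Then (i) holds for $\Gamma$. If $j(\ker\varphi)$ is Zariski dense in $\mathrm{SL}_2(\mathbb C)$, viewed as a real algebraic group, then (ii) also holds for $\Gamma$.*

Sections 2 and 3 prove Theorem 2, and Section 4 checks its hypotheses for $\Gamma_g$. The existence of $j$ for $\Gamma_g$ is classical, and [T1] quotes it from [CMT]. We include a proof for completeness.

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [T1]. Its obstruction is the *sign* of a leading eigenvalue. It uses:

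- a positivity lemma, proved with Anosov limit maps, connectedness of the boundary of a surface subgroup, an invariant convex cone and a lemma of Benoist;
- a lemma producing elements with negative eigenvalues in prescribed cosets in Fuchsian groups;
- auxiliary Fuchsian representations that dominate a given representation;
- separate constructions for $d=5$, for $d=6$, for $d\ge7$, and for (ii).

Later non-approximable examples concern other groups: free groups in $\mathrm{SL}_3(\mathbb R)$ [CLP], free products of lattices of $\mathrm{Sp}(n,1)$ [T2], and virtually free groups [T3].

The obstruction used here, a pair of non-real eigenvalues, is well known in the theory of dominated splittings [BDP]. Tsouvalas applies it to surface groups in dimensions 4 and 6 [T1, Proposition 4.2], with $3\times3$ matrices like ours. In the ping-pong constructions of [T3] he excludes odd and even indices with different elements, and uses rotation blocks to exclude many indices at once. The idea of tensoring the standard representation of $\mathrm{SO}(3,1)$ with a three-dimensional representation of a free quotient is from [T1].

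### What is new

We show that this elementary obstruction proves all of Theorem 1, so that none of the four items above is needed. There are two points.

1. Twisting $j$ by a unitary character removes all its real eigenvalues at two chosen elements and changes no singular value. This gives (i) in all dimensions at once.
2. The two auxiliary $3\times3$ matrices that occur in (i) also exclude every Anosov index in (ii), and they give strong irreducibility as well. No further free generators are needed, so the hypothesis $g\ge4$ disappears.

## 2. The obstruction

Say that $M\in \mathrm{GL}_d(\mathbb R)$ has a *gap at $k$* if $\ell_k(M)>\ell_{k+1}(M)$. By convention, every matrix has a gap at $0$. Say that $M$ *blocks $k$* if it has a neighbourhood in $\mathrm{GL}_d(\mathbb R)$ in which no matrix has a gap at $k$.

**Lemma 3.** *Let $0\le m<k<d$ with $k-m$ odd. Suppose that $M$ has a gap at $m$ and has no real eigenvalue with modulus in $[\ell_k(M),\ell_{m+1}(M)]$. Then $M$ blocks $k$.*

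*Proof.* By continuity of eigenvalues, the hypotheses are open conditions on $M$. So it suffices to show that they exclude a gap at $k$. If there were such a gap, exactly $k-m$ eigenvalues, counted with multiplicity, would have modulus in the given interval. These are non-real, so they come in conjugate pairs. But $k-m$ is odd. ∎

Let $\Gamma,j,\varphi$ be as in Theorem 2, and fix $x,y\in\Gamma$ that map to a free basis of $F_2$. The lengths $|x^n|$ and $|y^n|$ grow linearly, because they do so in $F_2$.

The spectral radius formula, applied to exterior powers, gives $\ell_i(M)=\lim_n\sigma_i(M^n)^{1/n}$. Hence, if $\rho$ is $P_k$-Anosov, then $\rho(x)^{\pm1}$ and $\rho(y)^{\pm1}$ have gaps at $k$. Equivalently, $\rho(x)$ and $\rho(y)$ have gaps at both $k$ and $d-k$. This gives our criterion.

> **(∗)** If, for each $1\le k\le d/2$, one of $\rho(x),\rho(y)$ blocks $k$ or $d-k$, then $\rho$ is not a limit of Anosov representations.

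It suffices to construct representations $\rho$ with positive determinant. Indeed, passing to $(\det\rho)^{-1/d}\rho$ does not change $\kappa$, the blocked indices or the invariant subspaces.

## 3. Proof of Theorem 2

Since $j$ is a quasi-isometric embedding, the limit formula above shows that $j(x)$ and $j(y)$ have eigenvalues $\alpha^{\pm1}$ and $\beta^{\pm1}$ with $|\alpha|,|\beta|>1$. Put $u=\alpha/\bar\alpha$ and $v=\beta/\bar\beta$. Choose real numbers $s,t$ with
$$0<s<\min\{|\alpha|^{-4},|\beta|^{-1}\},\qquad |\beta|<t<|\beta|^2 .$$
Choose a complex number $\zeta$ of modulus one, not a root of unity, such that none of
$$\zeta\alpha^{\pm1},\quad\zeta\beta^{\pm1},\quad\zeta u^{\pm1},\quad\zeta v^{\pm1}$$
is real. This excludes only countably many values. Let $R\in\mathrm{SO}(2)$ be a rotation with eigenvalues $\zeta^{\pm1}$.

A representation that factors through $\varphi$ can be prescribed freely at $x$ and $y$. In this way define $\chi:\Gamma\to \mathrm U(1)$ and, for $n\geq 1$, $A_n:\Gamma\to\mathrm{GL}_n^+(\mathbb R)$ by
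$$\chi(x)=\chi(y)=\zeta,\qquad A_n(x)=\operatorname{diag}(R,\dots,R,[s]),\qquad A_n(y)=\operatorname{diag}(t,R,\dots,R,[s]).$$
Each matrix contains as many blocks $R$ as fit, possibly none, and ends with $s$ only if one place is left over. For example, $A_1(x)=(s)$ and $A_1(y)=(t)$, while $A_3(x)=\operatorname{diag}(R,s)$ and $A_3(y)=\operatorname{diag}(t,R)$.

### Part (i)

Regard $\mathbb C^2$ as $\mathbb R^4$ and set
$$\boxed{\ \rho=(\chi j)\oplus A_{d-4}.\ }$$
This has positive determinant. It is a quasi-isometric embedding, since $\kappa(\rho(\gamma))\ge\kappa(j(\gamma))$.

As a real $4\times4$ matrix, $\chi(x)j(x)$ has eigenvalues $\zeta\alpha^{\pm1}$ and their conjugates, none of which is real. The same holds for $y$ with $\beta$ in place of $\alpha$. So the only real eigenvalues of $\rho(x)$ and $\rho(y)$ are the entries $s$ and $t$. Wherever it occurs, $s$ is strictly smaller in modulus than all the other eigenvalues, and $t$ is strictly larger.

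By Lemma 3, $\rho(x)$ blocks every odd $k<d$ (take $m=0$), and $\rho(y)$ blocks every even $k$ with $2\le k<d$ (take $m=1$). Now (∗) proves (i). ∎

### Part (ii)

Let $V\cong\mathbb R^4$ be the space of Hermitian $2\times2$ matrices, with inner product $\operatorname{tr}(XY)$. The group $\mathrm{SL}_2(\mathbb C)$ acts on it by $h(M)X=MXM^*$. If $M$ has eigenvalues $\lambda^{\pm1}$, then $h(M)$ has eigenvalues $|\lambda|^{\pm2}$ and $(\lambda/\bar\lambda)^{\pm1}$. Since $\mathrm{SU}(2)$ acts orthogonally, the singular value decomposition gives $\kappa(h(M))=\kappa(M)^2$. Set
$$\boxed{\ \psi=(h\circ j)\otimes A_3,\ }$$
acting on $V\otimes\mathbb R^3\cong\mathbb R^{12}$. This has positive determinant. It is a quasi-isometric embedding, since $\kappa(\psi(\gamma))=\kappa(j(\gamma))^2\,\kappa(A_3(\gamma))\ge\kappa(j(\gamma))$.

**It is not a limit of Anosov representations.** Eight eigenvalues of $\psi(x)$ are $|\alpha|^{\pm2}\zeta^{\pm1}$ and $u^{\pm1}\zeta^{\pm1}$, with independent signs. They are non-real and have modulus at least $|\alpha|^{-2}$. The other four have modulus at most $s|\alpha|^2<|\alpha|^{-2}$. By Lemma 3 with $m=0$, $\psi(x)$ blocks $1$, $3$ and $5$.

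Put $q=|\beta|^2$. Since $1<t<q$, the eigenvalues of $\psi(y)$, grouped by strictly decreasing modulus, are as follows.

| position | 1 | 2–3 | 4–5 | 6–9 | 10 | 11–12 |
|---|---|---|---|---|---|---|
| eigenvalues | $qt$ | $q\zeta^{\pm1}$ | $tv^{\pm1}$ | $v^{\pm1}\zeta^{\pm1}$ | $t/q$ | $\zeta^{\pm1}/q$ |

Those in positions 2–3 and 6–9 are non-real. So $\psi(y)$ blocks $2$ (take $m=1$), and it blocks $6$ and $8=12-4$ (take $m=5$). Every $k\le6$ is accounted for, and (∗) applies.

**It is strongly irreducible.** Let $W\subset V\otimes\mathbb R^3$ be a subspace invariant under a finite-index subgroup $H\le\Gamma$. The group $H\cap\ker\varphi$ acts only on the first factor. Its image under $j$ has finite index in $j(\ker\varphi)$, so it is still Zariski dense in the connected group $\mathrm{SL}_2(\mathbb C)$. Hence $W$ is invariant under $h(\mathrm{SL}_2(\mathbb C))\otimes1$.

Now $h$ is the standard representation of $\mathrm{SO}_0(3,1)$, which is absolutely irreducible. By Burnside's theorem its image spans $\operatorname{End}(V)$. Thus $W$ is invariant under $\operatorname{End}(V)\otimes1$, which means that $W=V\otimes U$ for a subspace $U\subset\mathbb R^3$.

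Choose $n\ge1$ with $x^n,y^n\in H$. Then $U$ is invariant under both $\operatorname{diag}(R^n,s^n)$ and $\operatorname{diag}(t^n,R^n)$. As $R^n$ has no real eigenvalue, the only proper nonzero invariant subspaces of the first matrix are $\langle e_1,e_2\rangle$ and $\langle e_3\rangle$. Those of the second are $\langle e_1\rangle$ and $\langle e_2,e_3\rangle$. So $U$ is $0$ or $\mathbb R^3$. ∎

## 4. The groups $\Gamma_g$

Define $\varphi:\Gamma_g\to F_2$ by sending $a_1$ and $a_{g+1}$ to a free basis and all other generators to $1$. This kills every commutator in the relators. Theorem 1 now follows from Theorem 2 and the following form of the classical construction for books of $I$-bundles (compare [CMT]).

**Proposition 4.** *There is a quasi-isometric embedding $j:\Gamma_g\to\mathrm{SL}_2(\mathbb C)$ such that $j(\ker\varphi)$ is Zariski dense over $\mathbb R$.*

*Proof.* **Construction.** Split the generators into four batches: the $a_i,b_i$ with $i\le g$, those with $i>g$, the $c_i,d_i$ with $i\le g$, and those with $i>g$. Let $w_1,\dots,w_4$ be the corresponding products of $g$ commutators. The relations say that $w_1=w_2^{-1}=w_3^{-1}=w_4$. Inverting such a product just reverses the order of its generators.

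Therefore $\Gamma_g=\pi_1X$, where $X$ consists of four copies of a compact orientable surface $\Sigma$ of genus $g$ with one boundary circle, glued along that circle. Let $P_1,\dots,P_4$ be the four copies of $\pi_1\Sigma$, and let $w$ be their common boundary element.

Give $\Sigma$ a hyperbolic metric with geodesic boundary of small length $L$. By the collar lemma [B, Theorem 4.1.1], applied to the double of $\Sigma$, the boundary has an embedded collar of width $\operatorname{arsinh}(1/\sinh(L/2))$. We may therefore assume that distinct boundary lines of the convex set $\widetilde\Sigma\subset\mathbb H^2\subset\mathbb H^3$ are at distance at least $6$.

Since $\pi_1\Sigma$ is free, the holonomy lifts to $j_0:\pi_1\Sigma\to\mathrm{SL}_2(\mathbb R)$, and we may take $j_0(w)$ diagonal. The matrix $D=\operatorname{diag}(e^{i\pi/4},e^{-i\pi/4})$ commutes with $j_0(w)$ and rotates $\mathbb H^3$ by $\pi/2$ about its axis. Define
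$$j|_{P_m}=D^mj_0D^{-m}\qquad(m=1,2,3,4).$$

**Density.** Proper algebraic subgroups of $\mathrm{SL}_2(\mathbb R)$ are virtually solvable, so $j_0$ has Zariski dense image in $\mathrm{SL}_2(\mathbb R)$. As $P_3,P_4\le\ker\varphi$, the Zariski closure of $j(\ker\varphi)$ contains $D^3\mathrm{SL}_2(\mathbb R)D^{-3}$ and $\mathrm{SL}_2(\mathbb R)$. It thus contains all unipotent triangular matrices whose off-diagonal entry is purely imaginary or real. These generate $\mathrm{SL}_2(\mathbb C)$.

**Quasi-isometry.** The universal cover $\widetilde X$ is a tree of copies of $\widetilde\Sigma$, called pages, glued along boundary lines. The maps $D^m:\widetilde\Sigma\to\mathbb H^3$ extend to a $j$-equivariant map $f:\widetilde X\to\mathbb H^3$. It is isometric on each page, and images of adjacent pages meet at dihedral angle $\pi/2$ or $\pi$. Choose $o$ on the boundary line of $w$ so that $f(o)$ is the point fixed by $\mathrm{SU}(2)$. We claim that
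$$\log\kappa(j(\gamma))=d_{\mathbb H^3}\big(f(o),f(\gamma o)\big)\ \ge\ \tfrac12\, d_{\widetilde X}(o,\gamma o).\tag{1}$$
By the Švarc–Milnor lemma, this proves the proposition.

If $o$ and $\gamma o$ lie on the same boundary line, (1) is clear. Otherwise, unfold the chain of pages between their boundary lines onto a convex subset of $\mathbb H^2$, and join the two points by a straight segment. Its image under $f$ is a broken geodesic $p_0p_1\dots p_n$ of length at least $d_{\widetilde X}(o,\gamma o)$. Each piece joins distinct boundary lines of a page, so has length at least $6$. Each interior angle is at least $\pi/2$, because $f$ bends by at most $\pi/2$.

Consider a hyperbolic triangle in which sides of lengths $a>0$ and $b\ge6$ enclose an angle $\theta\ge\pi/4$. It has two properties.

- *The third side $c$ is at least $a+b-3$.* Indeed, the law of cosines gives
$$e^c\ge\cosh c\ge(1-1/\sqrt2)\cosh a\cosh b\ge e^{a+b-3}.$$
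- *The angle $\theta'$ at the other end of $b$ is less than $\pi/4$.* Otherwise $\theta,\theta'\in[\pi/4,3\pi/4]$, and the dual law of cosines gives $\cosh b\le 2/(\sin\theta\sin\theta')\le4$, contrary to $b\ge6$.

Suppose that the angle at $p_i$ between $p_0$ and $p_{i-1}$ is less than $\pi/4$, as it is for $i=1$. Then the triangle $p_0p_ip_{i+1}$ has angle at least $\pi/4$ at $p_i$. The second property gives the same supposition for $i+1$, and the first gives
$$d(p_0,p_{i+1})\ge d(p_0,p_i)+\tfrac12d(p_i,p_{i+1}).$$
By induction, $d(p_0,p_n)$ is at least half the length of the broken geodesic. This proves (1). ∎
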